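\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}
\newtheorem{rem}{Remark}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Lg}{\mathcal{L}_\gamma}
\newcommand{\Sg}{\mathcal{S}_\gamma}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{An exact decomposition of the stationary sojourn time distribution
in a light-tailed tandem of queues, and its tail asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
We consider the stationary sojourn time $Z$ in a tandem of any number of
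single-server queues with light-tailed service times. If at most one
bottleneck station is deterministic, the distribution of $Z$ is shown to be
exactly a finite sum of convolutions of single-queue sojourn time
distributions with signed measures whose tails are exponentially lighter. The
identity needs no regularity of the service time distributions. It yields
the exact asymptotics of $\Pr(Z>x)$ in the intermediate, critical and
Cram\'er cases, and in their combinations. For tails of exponential type we
find a necessary and sufficient condition for the single big jump
asymptotics of Foss, and also the asymptotics when this condition fails. With two
deterministic bottlenecks the identity may be false, and a separate
theorem is given for such tandems.
\end{quotation}

{\bf Keywords:} tandem of queues, sojourn time, exact asymptotics,
inclusion--exclusion, classes $\Lg$ and $\Sg$, Cram\'er condition.

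\section{Introduction and main results}

Let customers pass through $d$ single-server stations in series,
$GI/GI/1\to\cdots\to/GI/1$, with service in order of arrival. Denote by $\tau_j$
the time between the arrivals of customers $j$ and $j+1$, and by
$\sigma_j^{(i)}$ the service time of customer $j$ at station $i$. All these
variables are non-negative and independent. The $\tau_j$ are copies of a variable
$\tau$, and the $\sigma^{(i)}_j$ are copies of a variable $\sigma^{(i)}$ with
distribution $G_i$. We assume stability: $\max_i\E\sigma^{(i)}<\E\tau<\infty$.

Call $(i,j)$ the \emph{cell} in row $i$ and column $j$. A \emph{path} $\pi$ is
given by integers $m_0\le m_1\le\dots\le m_d=0$ and consists of the cells
$(i,j)$ with $1\le i\le d$ and $m_{i-1}\le j\le m_i$. The stationary sojourn time of
customer $0$ is (see \cite{BF94,Foss})
\begin{equation}\label{main}
Z=\sup_\pi S(\pi),\qquad
S(\pi)=\sum_{(i,j)\in\pi}\sigma_j^{(i)}-\sum_{j=m_0}^{-1}\tau_j .
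\end{equation}
The service times are light-tailed: $\phi_i(\lambda)=\E e^{\lambda\sigma^{(i)}}$
is finite for some $\lambda>0$. Put $\phi_\tau(\lambda)=\E e^{\lambda\tau}$ and
\[
R_i(\lambda)=\phi_i(\lambda)\phi_\tau(-\lambda),\qquad
\gamma_i=\sup\{\lambda: R_i(\lambda)\le1\},\qquad \gamma=\min_i\gamma_i>0 .
\]
We assume that $\gamma<\infty$, since otherwise $Z$ is bounded. Then
$R_i(\lambda)<1$ for $0<\lambda<\gamma$, and $R_i(\gamma)\le 1$. The members of
\[
B=\{i: R_i(\gamma)=1\}
\]
will be called \emph{bottlenecks}. A station with $\gamma_i=\gamma$ is in the
\emph{intermediate} case if $i\notin B$. A bottleneck is in the \emph{Cram\'er} case
if $\E\sigma^{(i)}e^{\gamma\sigma^{(i)}}<\infty$, and in the \emph{critical} case
otherwise.

For a measure $F$ we write $\ov F(x)=F((x,\infty))$ and
$\widehat F(\lambda)=\int e^{\lambda y}F(dy)$. A distribution $F$ with unbounded
support is in the class $\Lg$ if $\ov F(x-y)\sim e^{\gamma y}\ov F(x)$ as
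$x\to\infty$, for each $y$. It is in the class $\Sg$ if, in addition,
$\widehat F(\gamma)<\infty$ and $\ov{F*F}(x)\sim2\widehat F(\gamma)\ov F(x)$.

The relation $-\ln\Pr(Z>x)\sim\gamma x$ is known in this generality
\cite{BPT,GAN,Foss,Lel}. The work closest to ours is that of Foss
\cite[Theorem 2]{Foss}, which builds on the heavy-tailed analysis in \cite{BF04}.
He proved that
\begin{equation}\label{foss}
\Pr(Z>x)\sim K\ov F(x)\quad\text{if}\quad d=2,\ \ B=\emptyset,\ \
\ov G_i(x)\sim c_i\ov F(x),\ \ F\in\Sg ,
\end{equation}
and remarked that an analogue holds for longer tandems. Ciucu and Mehri \cite{CM}
obtained upper bounds of the form $p(x)e^{-\gamma x}$, with a polynomial $p$, for any $d$.
For a single queue much more is known; see \cite{BD,K97,FZ} for the
intermediate case and \cite{K05} for the critical one.

Our main result (Theorem \ref{th1}) reduces the tandem to single queues by an
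identity which is the same in all three cases. Its only assumption is that
\begin{equation}\label{N}
\text{at most one bottleneck has deterministic service times.}
\end{equation}
This always holds if $B=\emptyset$.

Let $Z_1,\dots,Z_d$ be \emph{independent}, where $Z_i$ is distributed as the
stationary sojourn time in the isolated $GI/GI/1$ queue driven by $\tau$ and
$\sigma^{(i)}$. For $A\subseteq\{1,\dots,d\}$, let $H_A$ be the distribution of
$\sum_{i\in A}Z_i$, and let $\psi_A=\widehat H_A$. We abbreviate
$H=H_{\{1,\dots,d\}}$, $H_i=H_{\{i\}}$ and $\psi_i=\psi_{\{i\}}$. Further, let $Z^{[k]}$ be the
stationary sojourn time in the first $k$ stations of the tandem. For $1\le i\le k\le d$, let
\[
L_{ik}(n)=\max_{-n=m_{i-1}\le m_i\le\dots\le m_k=0}\
\sum_{l=i}^k\ \sum_{j=m_{l-1}}^{m_l}\sigma_j^{(l)} .
\]
This is the time that stations $i,\dots,k$, initially empty, need to serve a batch of
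$n+1$ customers. Put
\[
a_{0k}(\lambda)=\E e^{\lambda Z^{[k]}},\qquad
a_{ik}(\lambda)=\sum_{n\ge0}\phi_\tau(-\lambda)^n\,\E e^{\lambda L_{ik}(n)} .
\]
These are finite when $\max_iR_i(\lambda)<1$, as one sees by bounding maxima by sums, and
$a_{ii}=\phi_i/(1-R_i)$. For $I=\{i_1<\dots<i_k=d\}$, for $A\ni d$ and for
$0<\lambda<\gamma$, define
\begin{equation}\label{CA}
\Pi_I(\lambda)=a_{0i_1}(\lambda)\prod_{l=1}^{k-1}
\frac{a_{i_li_{l+1}}(\lambda)}{a_{i_li_l}(\lambda)},\qquad
C_A(\lambda)=\frac1{\psi_A(\lambda)}\sum_{I\supseteq A}(-1)^{|I\setminus A|}\,\Pi_I(\lambda).
\end{equation}

\begin{theorem}\label{th1}
Assume \eqref{N}. There are $\delta>0$ and locally finite signed measures $\nu_A$ on the real
line, indexed by the sets $A\subseteq\{1,\dots,d\}$ that contain $d$, such that
\begin{equation}\label{gap}
\int e^{\lambda y}\,|\nu_A|(dy)<\infty\qquad\text{for all }\ 0<\lambda<\gamma+\delta
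\end{equation}
and, for every $x$,
\begin{equation}\label{exact}
\Pr(Z>x)=\sum_{A\ni d}\ \int \ov H_A(x-y)\,\nu_A(dy).
\end{equation}
Moreover, $\widehat\nu_A=C_A$ on $(0,\gamma)$. In particular, the limits
$C_A(\gamma)=\lim_{\lambda\uparrow\gamma}C_A(\lambda)$ exist and are finite.
\end{theorem}

The content of the theorem is that \eqref{gap} holds beyond $\gamma$, although
the service times themselves may have no exponential moments of order
greater than $\gamma$. Thus everything that decays at rate $\gamma$ is carried by
the isolated queues. For the asymptotics, $\nu_A$ may be replaced by the number
$C_A(\gamma)$ as soon as the single-queue tails do not oscillate, in the sense that
\begin{equation}\label{L}
\ov H_A(x-y)=e^{\gamma y}\,\ov H_A(x)+o(\ov H(x))
\qquad\text{for all $y$ and all $A\supseteq B\cup\{d\}$.}
\end{equation}

\begin{theorem}\label{th2}
Under \eqref{N} and \eqref{L},
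\begin{equation}\label{asym}
\Pr(Z>x)\sim\sum_{A\supseteq B\cup\{d\}}C_A(\gamma)\,\Pr\Bigl(\sum_{i\in A}Z_i>x\Bigr).
\end{equation}
Each of the following conditions implies \eqref{L}:
\begin{itemize}
\item[\rm(a)] some bottleneck $k$ is in the Cram\'er case and $\sigma^{(k)}-\tau$ is
non-arithmetic (the other stations being arbitrary);
\item[\rm(b)] for every $i$ with $\gamma_i=\gamma$, either $G_i\in\Lg$ or $H_i\in\Lg$.
\end{itemize}
\end{theorem}

Under (b), the number of stations is arbitrary, $R_i(\gamma)=1$ is allowed, the tails
$\ov G_i$ need not be comparable, and the class $\Sg$ plays no role. The next theorem
says exactly when \eqref{asym} reduces to a formula of the type \eqref{foss}.
Let $G=(G_1+\dots+G_d)/d$.

\begin{theorem}\label{th3}
Let $B=\emptyset$, and let
\begin{equation}\label{LG}
\ov G_i(x-y)=e^{\gamma y}\,\ov G_i(x)+o(\ov G(x))\qquad\text{for all $i$ and $y$.}
\end{equation}
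Put $K_i=a_{0i}(\gamma)\,a_{id}(\gamma)/\phi_i(\gamma)^2$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $G\in\Sg$;
\item[\rm(ii)] $\Pr(Z>x)\sim\sum_iK_i\ov G_i(x)$;
\item[\rm(iii)] the ratio $\Pr(Z>x)/\sum_iK_i\ov G_i(x)$ has a finite limit.
\end{itemize}
If they hold, then
\begin{equation}\label{jump}
\lim_{N\to\infty}\liminf_{x\to\infty}
\Pr\Bigl(\max_i\max_{-N\le j\le0}\sigma_j^{(i)}>x-N\Bigm|Z>x\Bigr)=1 .
\end{equation}
\end{theorem}

When there are bottlenecks, we have the following two consequences.

\begin{cor}\label{cor1}
Assume \eqref{N} and $B\ne\emptyset$. Suppose either that {\rm(a)} holds, or that
$H_i\in\Lg$ for $i\in B$ and $\gamma_i>\gamma$ for $i\notin B$. Then
\[
\Pr(Z>x)\sim C\,\ov H_B(x),\qquad
C=\lim_{\lambda\uparrow\gamma}\frac{\E e^{\lambda Z}}{\psi_B(\lambda)}\in(0,\infty).
\]
\end{cor}

\begin{cor}\label{cor2}
Assume \eqref{N}. Let all the $\phi_i$ be finite at some point beyond $\gamma$, and let
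the distribution of $\sigma^{(i)}-\tau$ have an absolutely continuous component for each
$i\in B$. Then, for some $\epsilon>0$ and some polynomial $p$ of degree exactly $|B|-1$,
\[
\Pr(Z>x)=p(x)e^{-\gamma x}+O\bigl(e^{-(\gamma+\epsilon)x}\bigr).
\]
\end{cor}

Our last theorem allows any number of deterministic bottlenecks.

\begin{theorem}\label{th4}
Suppose that all stations with $\gamma_i=\gamma$ have deterministic service times, which
then have a common value $c$, and let $k$ be the first such station. Let $c-\tau$ be
non-arithmetic. Put $\beta=\E(c-\tau)e^{\gamma(c-\tau)}$ and $M_n=L_{kd}(n)-(n+1)c$. Then
\[
\Pr(Z>x)\sim C_0\,e^{-\gamma x}\,\E e^{\gamma M_{\lfloor x/\beta\rfloor}},\qquad
C_0=\lim_{x\to\infty}e^{\gamma x}\Pr(Z^{[k]}>x)\in(0,\infty).
\]
\end{theorem}

\begin{rem}
The assumptions in \eqref{foss} with $c_1+c_2>0$ imply \eqref{LG} and (i), so Theorem
\ref{th3} contains \eqref{foss}, with $K=c_1K_1+c_2K_2$, and gives its converse. (The case
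$c_1=c_2=0$ follows by monotonicity, as in \cite{Foss}.) For one queue, converses of this kind
are due to Korshunov \cite{K97}. By \cite{KV}, there are $G_1,G_2\in\Sg$ whose convolution,
and hence whose mixture, is not in $\Sg$. With $\tau$ a large constant, (ii) then holds
for each isolated queue and fails for the tandem, while \eqref{asym} remains true. For $d=2$ the
coefficients in \eqref{asym} are given by
$C_{\{1,2\}}=a_{12}/(a_{11}\psi_2)$ and $C_{\{2\}}=a_{02}/\psi_2-\psi_1C_{\{1,2\}}$.
\end{rem}

\begin{rem}\label{remRV}
Suppose, in Corollary \ref{cor1}, that $\ov H_i(x)\sim u_i(x)e^{-\gamma x}$ for $i\in B$, where
$u_i$ is regularly varying with index $\alpha_i-1$ and $0<\alpha_i\le1$. The known formula for
convolutions of such tails \cite{Cline} gives
\[
\Pr(Z>x)\sim C\,\frac{\prod_{i\in B}\Gamma(\alpha_i)}{\Gamma(\sum_{i\in B}\alpha_i)}\,
(\gamma x)^{|B|-1}e^{-\gamma x}\prod_{i\in B}u_i(x).
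\]
In the non-arithmetic Cram\'er case, $u_i$ is a constant. In the non-lattice critical case, if
$\E[e^{\gamma(\sigma^{(i)}-\tau)};\sigma^{(i)}-\tau>t]$ is regularly varying with index
$-\alpha_i\in(-1,-1/2)$, then $1/u_i(x)$ may be taken proportional to the integral of this
function over $[0,x]$; see \cite{K05}. Analogous corrections are known for bivariate
triangular stochastic recurrences \cite{DM}. Corollary \ref{cor2} shows that the
polynomial-exponential form of the upper bounds in \cite{CM} is the true form of the tail, up
to an exponentially smaller error.
\end{rem}

\begin{rem}
Subsection \ref{examples} shows that \eqref{N} cannot be omitted from Theorem \ref{th1}, nor
\eqref{L} from Theorem \ref{th2}. The only tandems to which neither Theorem \ref{th1} nor
Theorem \ref{th4} applies are those with two or more deterministic bottlenecks in which, in
addition, $c-\tau$ is arithmetic or some station with random service has $\gamma_i$ exactly
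equal to $\gamma$. We do not treat these. As in \cite{Foss}, our constants are
characteristics of the network and in general have no elementary expression.
\end{rem}

\begin{rem}
Cutting paths at points through which all competitors pass, and showing that what remains
has a lighter tail, is the idea of the Ornstein--Zernike theory; see, for example, \cite{CC}.
The cancellation in Subsection \ref{pf1} is an inclusion--exclusion based on the Euler
characteristic of an interval, in the spirit of \cite{NW}. The decomposition of $Z$ at a
single service time, used in Subsection \ref{pf3}, is taken from \cite{Foss}.
\end{rem}

The theorems and corollaries are proved in Section 2. Section 3 collects the facts about
single queues that we use, and the two counterexamples.

\section{Proofs}

For $0<\lambda<\gamma$ we have $\sum_\pi\E e^{\lambda S(\pi)}=\prod_ia_{ii}(\lambda)<\infty$.
Hence, a.s., only finitely many paths have weight $S(\pi)$ above any given level. Fix a total
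order on the paths. We say that $\pi'$ \emph{beats} $\pi$ if $S(\pi')>S(\pi)$, or if the weights are
equal and $\pi'$ precedes $\pi$. The service time in a cell $w$ is denoted by $\sigma_w$.

\subsection{Bundles of paths and pinned paths}

A \emph{bundle} is an ordered collection $\bb=(\pi_1,\dots,\pi_r)$ of paths. Its length
$\ell(\bb)$ is the largest value of $-m_0$ among them. A cell is \emph{common} if it lies on all
$r$ paths, and $\bb$ is \emph{thin} if no row has more than one common cell. For a thin bundle, put
\[
S^\circ(\bb)=\min_{l}S(\pi_l)-\sum_{w\text{ common}}\sigma_w .
\]

\begin{lemma}\label{bundle}
Assume \eqref{N} and fix $r\ge2$. There is $\delta>0$ such that
\[
\sum_{\bb\text{ thin}}(1+\ell(\bb))^d\,\E e^{\lambda S^\circ(\bb)}<\infty
\qquad\text{for }\ 0<\lambda<\gamma+\delta .
\]
\end{lemma}

\begin{proof}
Define $c>0$ by $e^{\gamma c}\phi_\tau(-\gamma)=1$, and put
\begin{equation}\label{xi}
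\xi_j^{(0)}=c-\tau_j,\qquad \xi_j^{(i)}=\sigma_j^{(i)}-c\quad(1\le i\le d).
\end{equation}
Then $\E e^{\gamma\xi^{(0)}}=1$ and $\E e^{\gamma\xi^{(i)}}=R_i(\gamma)\le1$. Call an index
$i\in\{0,\dots,d\}$ \emph{null} if $\xi^{(i)}=0$ a.s. By Jensen's inequality,
$\E e^{\theta\xi^{(i)}}<1$ for $0<\theta<\gamma$ unless $i$ is null. The null stations are the
deterministic bottlenecks, so there is at most one. If there is one, then $0$ is not null,
by stability.

A path has $d-m_0$ cells, and so
$S(\pi)=dc+\sum_{(i,j)\in\pi}\xi_j^{(i)}+\sum_{j=m_0}^{-1}\xi_j^{(0)}$. Bounding the minimum
by the average, we get
\[
S^\circ(\bb)\le dc+\sum_{i=0}^d\sum_j t_{ij}\,\xi_j^{(i)} .
\]
Here $t_{ij}=0$ for common cells, and otherwise $t_{ij}$ is the fraction of the $r$ paths that use
$\xi_j^{(i)}$. In particular, $t_{ij}\le1-1/r$ for $i\ge1$.

Let $\ell=\ell(\bb)$. At least $\ell-d$ of the columns $j\in[-\ell,-1]$ have no common cell. We claim
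that for each such column there is a non-null $i$ with $0<t_{ij}<1$. Every path with $m_0\le j$
has a cell in column $j$, and there is at least one such path. If one of these cells is in a
non-null row, the claim holds. Otherwise all paths with $m_0\le j$ go through the same cell, in
the unique null row. This cell is not common, so some path has $m_0>j$. Then $0<t_{0j}<1$, and
$0$ is not null. The claim is proved.

Let $\rho(\lambda)$ be the maximum of $\E e^{\lambda t\xi^{(i)}}$ over non-null $i$ and
$t\in\{1/r,\dots,(r-1)/r\}$. On the interval $(0,\gamma r/(r-1))$ this function is continuous and less
than $1$, and independence gives
\[
\E e^{\lambda S^\circ(\bb)}\le e^{\lambda dc}\,\rho(\lambda)^{\ell-d}\,
\max\bigl(1,\E e^{\lambda\xi^{(0)}}\bigr)^{\ell}.
\]
The product $\rho(\lambda)\max(1,\E e^{\lambda\xi^{(0)}})$ is less than $1$ on $(0,\gamma]$.
Since $\xi^{(0)}\le c$, it is continuous at $\gamma$, and so is less than $1$ on some interval
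$(0,\gamma+\delta)$. It remains to note that there are at most $(\ell+1)^{rd}$ bundles of length $\ell$.
\end{proof}

A \emph{pin} is a set of consecutive cells in one row. For a set $P$ of cells, let
$\chi(\pi,P)=1$ if $\pi$ contains $P$ and is not beaten by any path containing $P$, and let
$\chi(\pi,P)=0$ otherwise.

\begin{lemma}\label{pins}
Let $I\ni d$, let $e_i\ge0$, $i\in I$, be integers, and let $0<\lambda<\gamma$. Then
\[
\sum_P\sum_\pi\E\bigl[e^{\lambda S(\pi)}\chi(\pi,P)\bigr]
=\Pi_I(\lambda)\prod_{i\in I}\frac{R_i(\lambda)^{e_i}}{1-R_i(\lambda)},
\]
where $P$ runs over the sets formed by one pin of $e_i+1$ cells in each row $i\in I$.
\end{lemma}

\begin{proof}
Let $I=\{i_1<\dots<i_k=d\}$. For $l<k$, let $n_l$ be the first column of the pin in row $i_{l+1}$
minus the last column of the pin in row $i_l$. Let $-n_k$ be the last column of the pin in row $d$.
These numbers determine $P$, and $P$ lies on some path if and only if all of them are non-negative.
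In that case the inner sum is $\E\exp(\lambda\max_{\pi\supseteq P}S(\pi))$.

The parts of a path before, between and after the pins can be optimised separately, and they involve
disjoint sets of variables. So the maximum is a sum of independent terms. Their exponential moments are
$a_{0i_1}/\phi_{i_1}$ before the first pin, $\phi_iR_i^{e_i}$ on the pin in row $i$,
\[
\phi_\tau(-\lambda)^{n_l}\,\E e^{\lambda L_{i_li_{l+1}}(n_l)}/(\phi_{i_l}\phi_{i_{l+1}})
\]
between two successive pins, and $R_d^{n_k}$ after the last pin. Summation over
$n_1,\dots,n_k\ge0$ gives
$a_{0i_1}a_{i_1i_2}\cdots a_{i_{k-1}d}\,a_{dd}\prod_{i\in I}R_i^{e_i}/\phi_i$.
Since $a_{ii}/\phi_i=1/(1-R_i)$, this is the stated expression.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{pf1}

Fix $A\ni d$. A \emph{marked path} is a pair $(\pi,U)$, where $U$ consists of one cell $u_i$ of $\pi$
in each row $i\in A$. For a marked path and a row $i$, we form a signed list $\mathcal P_i$ of subsets
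of that row of $\pi$.
\begin{itemize}
\item For $i\in A$, let $u_i^-$ and $u_i^+$ be the left and right neighbours of $u_i$. The list
contains $\{u_i\}$ and $\{u_i^-,u_i,u_i^+\}$ with sign $+$, and $\{u_i^-,u_i\}$ and
$\{u_i,u_i^+\}$ with sign $-$. Sets that are not contained in $\pi$ are omitted.
\item For $i\notin A$, the list contains the empty set with sign $+$, each single cell of $\pi$ in
row $i$ with sign $-$, and each pair of adjacent cells of $\pi$ in row $i$ with sign $+$.
\end{itemize}
Define
\[
g(\pi,U)=\sum_{P_1\in\mathcal P_1}\cdots\sum_{P_d\in\mathcal P_d}
\chi(\pi,P_1\cup\dots\cup P_d)\prod_{i=1}^d\operatorname{sign}P_i,
\qquad S^\circ(\pi,U)=S(\pi)-\sum_{w\in U}\sigma_w .
\]
Counting the terms shows that $|g(\pi,U)|\le(2|m_0|+4)^d$.

{\bf Cancellation.} Let $\mathcal W$ be the set of paths that contain $U$ and beat $\pi$. It is a.s.\ finite.
We claim that \emph{if $g(\pi,U)\ne0$, then the intersection of all paths in
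$\mathcal W\cup\{\pi\}$ is exactly $U$.}

Suppose that a cell $w\in\pi\setminus U$, in row $i$ say, lies on all paths in $\mathcal W$. For the sets
$P=P_1\cup\dots\cup P_d$ above, $\chi(\pi,P)=1$ if and only if no path in $\mathcal W$ contains $P$.
Every path meets row $i$ in an interval. Therefore $\chi(\pi,P)$ depends on $P_i$ only through the
smallest interval containing $P_i\cup\{w\}$. We split $\mathcal P_i$ into pairs of sets which have opposite
signs and give the same interval.

If $i\in A$, we pair the sets that differ only by the neighbour of $u_i$ on the side of $w$;
this neighbour belongs to $\pi$. If $i\notin A$, we pair $\emptyset$ with $\{w\}$, and every other
singleton $\{v\}$ with the set formed by $v$ and its neighbour on the side of $w$. In both cases the
list is exhausted. So $g(\pi,U)=0$, which proves the claim.

{\bf Exponential moments.} Let $g(\pi,U)\ne0$. For each $i$, choose in $\mathcal W\cup\{\pi\}$ a path
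with the largest $m_{i-1}$ and a path with the smallest $m_i$. These $2d$ paths have the same
intersection as the whole family. Putting $\pi$ in front of them, we obtain a thin bundle $\bb$ of
$r=2d+1$ paths whose set of common cells is $U$. None of its paths has smaller weight than $\pi$, so
$S^\circ(\bb)=S^\circ(\pi,U)$. Such a bundle determines $(\pi,U)$. Hence, by Lemma \ref{bundle},
\begin{equation}\label{abs}
\sum_{(\pi,U)}\E\bigl[|g(\pi,U)|\,e^{\lambda S^\circ(\pi,U)}\bigr]
\le\sum_{\bb\text{ thin}}(2\ell(\bb)+4)^d\,\E e^{\lambda S^\circ(\bb)}<\infty,
\qquad 0<\lambda<\gamma+\delta .
\end{equation}
Thus the signed measure
\[
\mu_A(dy)=\sum_{(\pi,U)}\E\bigl[g(\pi,U);\ S^\circ(\pi,U)\in dy\bigr]
\]
is well defined and satisfies \eqref{gap}.

{\bf The transform.} Let $0<\lambda<\gamma$. We expand $g$ and apply Lemma \ref{pins}, with
$I=\{i:P_i\ne\emptyset\}\supseteq A$; by that lemma all the series converge absolutely. A row $i\in A$
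contributes the factor $(1-2R_i+R_i^2)/(1-R_i)=1-R_i$, because a pin of two cells can be marked in two
ways. A row $i\in I\setminus A$ contributes $(-1+R_i)/(1-R_i)=-1$. Therefore
\[
\sum_{(\pi,U)}\E\bigl[g(\pi,U)e^{\lambda S(\pi)}\bigr]
=\prod_{i\in A}(1-R_i)\sum_{I\supseteq A}(-1)^{|I\setminus A|}\Pi_I .
\]
All paths compared in the definition of $g(\pi,U)$ contain $U$. So the pair
$(g(\pi,U),S^\circ(\pi,U))$ is independent of the service times in $U$, and the left-hand side equals
$\widehat\mu_A\prod_{i\in A}\phi_i$. It follows that
$\widehat\mu_A=C_A\psi_A/\prod_{i\in A}a_{ii}$.

By Property \ref{WH} in the Appendix, $a_{ii}/\psi_i=\widehat D_i$ for a measure $D_i$ on $(-\infty,0]$
whose transform is finite at every $\lambda>0$. Let $\nu_A$ be the convolution of $\mu_A$ with all $D_i$,
$i\in A$. Then \eqref{gap} holds and $\widehat\nu_A=C_A$. M\"obius inversion in \eqref{CA} gives
\begin{equation}\label{moeb}
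\sum_{A\supseteq I}C_A\psi_A=\Pi_I\qquad\text{for every }I\ni d .
\end{equation}
For $I=\{d\}$ the right-hand side is $\E e^{\lambda Z}$. By uniqueness of the two-sided Laplace
transform, $\sum_{A\ni d}\nu_A*H_A$ is the distribution of $Z$, and \eqref{exact} follows. \qed

\subsection{Proof of Theorem \ref{th2}}

Condition \eqref{L} with $A=\{1,\dots,d\}$ says that $H\in\Lg$. By Property \ref{LP}, for each $\epsilon>0$,
\begin{equation}\label{dom}
\ov H_A(x-y)\le\ov H(x-y)\le\const\cdot\ov H(x)\,e^{\gamma y+\epsilon|y|}
\qquad\text{for all $A$, $x\ge0$ and $y$.}
\end{equation}
Suppose that $A$ omits a bottleneck $i$. Let $F_+$ be the ascending ladder height distribution of this
station and $p<1$ its mass. By Property \ref{WH}, $\widehat F_+(\gamma)=1$ and
$H_i=(1-p)G_i+F_+*H_i$. Convolving with the other $H_l$ and using Fatou's lemma, we get
\[
(1-p)\ov H_A(x)\le\ov H(x)-\int\ov H(x-z)F_+(dz)=o(\ov H(x)).
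\]
By \eqref{gap} and \eqref{dom}, dominated convergence applies in \eqref{exact}, and gives
\[
\Pr(Z>x)=\sum_{A\supseteq B\cup\{d\}}C_A(\gamma)\ov H_A(x)+o(\ov H(x)).
\]
The coefficients may have either sign. To deduce \eqref{asym}, we must show that
\begin{equation}\label{low}
\liminf_{x\to\infty}\Pr(Z>x)/\ov H(x)>0 .
\end{equation}

{\bf Lower bound.} Let $N_x$ be the number of paths with $S(\pi)>x$. Let $V_A$ be the convolution, over
$i\in A$, of the measures $V_i=H_i*D_i$ of Property \ref{WH}. Summing over the number of cells in each row, we find that
$\E N_x=\ov V_{\{1,\dots,d\}}(x)\ge\ov H(x)$.

Next, $\E N_x^2$ is the sum of $\Pr(\min(S(\pi_1),S(\pi_2))>x)$ over all pairs of paths. If the two paths
share $n_i+1$ cells in row $i$, add $n_i$ to the coordinates $m_0,\dots,m_{i-1}$ of both. This contracts
the shared cells to one. Doing so in each row that has common cells, we obtain a bijection between pairs of paths and
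collections $(\bb,(n_i)_{i\in A(\bb)})$, where $\bb$ is a thin pair, $A(\bb)$ is the set of its rows
with a common cell, and $n_i\ge0$. The shared stretch in row $i$ adds to both weights a sum of $n_i+1$
service times less $n_i$ inter-arrival times, and these variables occur nowhere else in the two weights. Hence
\[
\E N_x^2=\sum_{\bb\text{ thin}}\E\,\ov V_{A(\bb)}\bigl(x-S^\circ(\bb)\bigr).
\]
For $\epsilon<\gamma$, integration against the $D_i$ shows that $\ov V_A(x-y)$ also satisfies the final bound in
\eqref{dom}. Lemma \ref{bundle} with $r=2$ now gives $\E N_x^2\le\const\cdot\ov H(x)$. Since
$\Pr(Z>x)\ge(\E N_x)^2/\E N_x^2$, this proves \eqref{low}, and so \eqref{asym}.

{\bf Condition (a).} By the Cram\'er--Lundberg theorem and inequality \cite[Section XIII.5]{Asm}, and since
$\phi_k(\gamma)<\infty$, the function $f(x)=e^{\gamma x}\ov H_k(x)$ is bounded and has a limit
$f(\infty)>0$. For $A\supseteq B$, let
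\[
\Lambda_A(x)=\int_{[0,x]}e^{\gamma z}H_{A\setminus\{k\}}(dz),\qquad\text{so that}\qquad
e^{\gamma x}\ov H_A(x)=\int f(x-z)\,\Lambda_A(dz).
\]
Each measure $e^{\gamma z}H_i(dz)$ is the convolution of a finite measure with a proper or defective
renewal measure. So its distribution function $\Lambda$ satisfies $\Lambda(x+1)\sim\Lambda(x)$.
This property passes to convolutions. Indeed, given $\epsilon>0$, for large $t$ we have
\[
\Lambda*\Lambda'(x+1)\le(1+\epsilon)\,\Lambda*\Lambda'(x)
+\Lambda(t+1)\bigl(\Lambda'(x+1)-\Lambda'(x-t)\bigr),
\]
while $\Lambda*\Lambda'(x)\ge\Lambda(t)\Lambda'(x-t)$. Thus $\Lambda_A(x+1)\sim\Lambda_A(x)$.
As $f(u)\le e^{\gamma u}$, the range $z>x-t$ contributes $o(\Lambda_A(x))$ to the integral of $f(x-z)$, for each
fixed $t$. Therefore $e^{\gamma x}\ov H_A(x)\sim f(\infty)\Lambda_A(x)$. Hence $H_A\in\Lg$, and \eqref{L} holds.
Dominated convergence also gives $\Lambda_A(x)\sim\psi_{A\setminus B}(\gamma)\Lambda_B(x)$, that is,
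\begin{equation}\label{AB}
\ov H_A(x)\sim\psi_{A\setminus B}(\gamma)\,\ov H_B(x),\qquad A\supseteq B .
\end{equation}

{\bf Condition (b).} By Property \ref{closure}, $H_i\in\Lg$ whenever $\gamma_i=\gamma$. For the other stations,
$\psi_i$ is finite beyond $\gamma$. By Property \ref{LP}, $H_A\in\Lg$ if $A$ contains a station with
$\gamma_i=\gamma$, and $\ov H_A(x)=o(\ov H(x))$ if it does not. This gives \eqref{L}. \qed

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

Under either assumption of Corollary \ref{cor1}, both \eqref{L} and \eqref{AB} hold; under the second one, \eqref{AB}
follows from Property \ref{LP}. So $\Pr(Z>x)\sim C\ov H_B(x)$ with
$C=\sum_{A\supseteq B\cup\{d\}}C_A(\gamma)\psi_{A\setminus B}(\gamma)$, and $C>0$ by \eqref{low}.
This $C$ is the stated limit, because $\E e^{\lambda Z}=\sum_AC_A(\lambda)\psi_A(\lambda)$ and
$\psi_i(\gamma)=\infty$ exactly when $i\in B$.

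Under the assumptions of Corollary \ref{cor2}, $B$ is non-empty, (a) holds, and $\gamma_i>\gamma$ for
$i\notin B$. Let $\mathcal Q$ be the class of signed measures of the form
$q(y)\mathbf I(y\ge0)\,dy+\kappa(dy)$, where $q$ is a polynomial and
$\int e^{\epsilon|y|}|\kappa|(dy)<\infty$ for some $\epsilon>0$. This class is closed under addition and
convolution: for $y\ge0$, the integral $\int_{z\le y}q(y-z)\kappa(dz)$ differs from the polynomial
$\int q(y-z)\kappa(dz)$ by an exponentially small term, and for $y<0$ it is itself exponentially small.

The measures $e^{\gamma y}\nu_A(dy)$, and $e^{\gamma y}H_i(dy)$ for $i\notin B$, belong to $\mathcal Q$ with
$q=0$. For $i\in B$, the measure $e^{\gamma y}F_+(dy)$ is a probability distribution with an exponential moment. It has
an absolutely continuous component, as one sees by taking the first step of the random walk from such
a component and the following steps positive. The renewal measure of such a distribution belongs to
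$\mathcal Q$, with constant $q$; this is Stone's decomposition with an exponential rate
\cite[Section VII.2]{Asm}. So $e^{\gamma y}H_i(dy)\in\mathcal Q$ for $i\in B$ as well.

By Theorem \ref{th1}, $e^{\gamma y}\Pr(Z\in dy)\in\mathcal Q$. Integrating $e^{-\gamma y}$ over $(x,\infty)$, we
obtain the expansion. The degree of $p$ is given by Corollary \ref{cor1} and Remark \ref{remRV}. \qed

\subsection{Proof of Theorem \ref{th3}}\label{pf3}

In this subsection all transforms are evaluated at $\gamma$, where they are finite. By \eqref{LG}, $G\in\Lg$.
Let $X$ and $X'$ be independent with distribution $G$, and put
\[
\Delta_h(x)=\Pr(X+X'>x,\,X>h,\,X'>h)=\E\bigl[\ov G(\max(h,x-X'));\,X'>h\bigr].
\]
For independent non-negative $Y,Y'$ and $x>2h$,
\begin{equation}\label{split}
\begin{split}
\Pr(Y+Y'>x)={}&\Pr(Y+Y'>x,\,Y'\le h)+\Pr(Y+Y'>x,\,Y\le h)\\
&+\Pr(Y+Y'>x,\,Y>h,\,Y'>h).
\end{split}
\end{equation}
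If the tails of $Y$ and $Y'$ are at most $b\ov G$, then the last term is at most $b^2\Delta_h(x)$, as one sees by
replacing the two variables one at a time. Also, $\Delta_h(x-y)\le\const\cdot\Delta_h(x)$, where the constant
$\sup_u\ov G(u-|y|)/\ov G(u)$ depends on $y$ only.

Call a sequence $x_n\to\infty$ \emph{good} if $\ov{G*G}(x_n)\sim2\widehat G(\gamma)\ov G(x_n)$. By
\eqref{split}, this is equivalent to
$\lim_{h\to\infty}\limsup_n\Delta_h(x_n)/\ov G(x_n)=0$. Condition (i) means that every sequence is good.
By Property \ref{SP}, a good sequence always exists.

{\bf Lower bound.} Fix $t$ with $\Pr(\tau\le t)>0$. We show that, for every $\epsilon>0$ and all large $h$,
\begin{equation}\label{two}
\Pr(Z>x)\ge\sum_i(K_i-\epsilon)\ov G_i(x)+\Pr(\tau\le t)\,\Delta_h(x+t)+o(\ov G(x)).
\end{equation}
Let $N\ge1$ and let $w$ be a cell in one of the columns $-N,\dots,0$. Let $Q_w$ be the maximum of
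$S(\pi)-\sigma_w$ over the paths through $w$ with $m_0\ge-N$. Let $J_w$ be the event that all service times in
these columns, other than $\sigma_w$, are at most $h$, and let $E_w=J_w\cap\{\sigma_w+Q_w>x\}$.

On $E_w$ we have $Z>x$ and $\sigma_w>x-(N+d)h$, so these events are disjoint for large $x$. If $w$ is in row $i$,
then \eqref{LG} and bounded convergence give
$\Pr(E_w)=\ov G_i(x)\,\E[e^{\gamma Q_w};J_w]+o(\ov G(x))$. Let $h\to\infty$ and then $N\to\infty$. Splitting
paths at $w$ as in Lemma \ref{pins}, we see that the sum of these expectations over row $i$ tends to
$(a_{0i}/\phi_i)(a_{id}/\phi_i)=K_i$.

For $i\le k$, the cells $(i,-1)$ and $(k,0)$ lie on a path with $m_0=-1$. Hence the event
\[
\{\sigma_{-1}^{(i)}>h,\ \ \sigma_0^{(k)}>h,\ \ \sigma_{-1}^{(i)}+\sigma_0^{(k)}>x+t,\ \ \tau_{-1}\le t\}
\]
implies $Z>x$. It is disjoint from all the $E_w$. For at least one pair $i\le k$ its probability is
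$\Pr(\tau\le t)\Delta_h(x+t)$ or more. This proves \eqref{two}.

If (ii) holds, then \eqref{two} shows that every sequence is good, which is (i). Also, the events $E_w$ then
exhaust all but an arbitrarily small fraction of $\Pr(Z>x)$, which gives \eqref{jump}. Trivially, (ii) implies (iii).
It remains to derive (ii) from (i), and from (iii).

{\bf Order of the tails.} Each of (i) and (iii) implies that
\begin{equation}\label{order}
\ov H(x)=O(\ov G(x)).
\end{equation}
Indeed, in both cases $\Delta_h(x)=O(\ov G(x))$ for large $h$; under (iii) this follows from \eqref{two}. By
\eqref{split}, the property of having a tail $O(\ov G)$ is then preserved by independent sums. So it suffices
to check it for the stationary waiting time $W_i$ in each isolated queue.

Under (iii) this is clear, since $Z$ dominates $W_i$ stochastically by \eqref{main}. Under (i), replace $\ov G_i$ by
the larger tail $\max(\ov G_i,\min(\epsilon,d\ov G))$, which equals $d\ov G$ far enough to the right. For small
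$\epsilon$ the inequality $R_i<1$ is preserved, by dominated convergence, and Property \ref{SP} applies.

{\bf Limits along good sequences.} Assume \eqref{order} and let $x_n$ be good. We prove (ii) along $x_n$.
This suffices: under (i) every sequence is good, and under (iii) one sequence identifies the limit.

Say that $Y\ge0$ has \emph{profile} $f$ if its tail is $O(\ov G)$ and $\Pr(Y>x_n-y)/\ov G(x_n)\to f(y)$ for
all $y$. Then $f(y)\le\const\cdot e^{\gamma y}$. If independent $Y$ and $Y'$ have profiles $f$ and $\tilde f$, then
\eqref{split} and the bounds following it show that $Y+Y'$ has profile $\E f(y+Y')+\E\tilde f(y+Y)$.

By Helly's theorem, we may pass to a subsequence along which each $Z_i$ has a profile $f_i$ and
$\ov G_i(x_n)/\ov G(x_n)\to q_i$. Then $\sigma^{(i)}$ has profile $q_ie^{\gamma y}$. In distribution,
$Z_i=W_i+\sigma^{(i)}$ and $W_i=(Z_i-\tau)^+$, with independent terms. Therefore
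\[
f_i(y)=\E f_i(y+\sigma^{(i)}-\tau)+q_ie^{\gamma y}\psi_i/\phi_i .
\]
Since $R_i<1$, iteration gives $f_i(y)=q_ie^{\gamma y}\psi_i/(\phi_i(1-R_i))$. So $\sum_{i\in A}Z_i$ has
profile $e^{\gamma y}\psi_A\sum_{i\in A}q_i/(\phi_i(1-R_i))$. By \eqref{gap}, \eqref{order} and Property \ref{LP},
we may pass to the limit in \eqref{exact}. Using \eqref{moeb} and $\Pi_{\{i,d\}}=a_{0i}a_{id}/a_{ii}$, we obtain
\[
\frac{\Pr(Z>x_n)}{\ov G(x_n)}\to\sum_i\frac{q_i}{\phi_i(1-R_i)}\sum_{A\supseteq\{i,d\}}C_A\psi_A
=\sum_i\frac{q_i\,\Pi_{\{i,d\}}}{\phi_i(1-R_i)}=\sum_iq_iK_i ,
\]
as required. \qed

\subsection{Proof of Theorem \ref{th4}}

Here $B=\{i:\gamma_i=\gamma\}$, and $c$ is the constant in \eqref{xi}. The first $k$ stations satisfy
\eqref{N} and (a), with $k$ as the only bottleneck. So $C_0$ exists by Corollary \ref{cor1}.

Let $Y_n$ be the time spent by customer $-n$ in the first $k-1$ stations, plus
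$(n+1)c-\sum_{j=-n}^{-1}\tau_j$. Fixing $m_{k-1}=-n$ in \eqref{main}, we see that
\[
Z=\sup_{n\ge0}(Y_n+M_n),\qquad Z^{[k]}=\sup_{n\ge0}Y_n .
\]
The sequences $(Y_n)$ and $(M_n)$ are independent. The variable $M_n-(d-k)c$ is the largest sum of the $\xi$'s along a
path from cell $(k,-n)$ to cell $(d,0)$. Since $\xi^{(k)}=0$, the sequence $M_n$ is non-decreasing, and
$M_0\ge0$. Put $\alpha_n=\E e^{\gamma M_n}\ge1$.

For $\lambda$ in a neighbourhood of $\gamma$, we have $\E e^{\lambda\xi^{(i)}}\le1$ for all stations, and
\begin{equation}\label{mom}
\E e^{\lambda M_n}\le\const\cdot(n+1)^d,\qquad
\E e^{\lambda Y_n}\le\const\cdot R_k(\lambda)^n ,
\end{equation}
where $\ln R_k(\lambda)=\beta(\lambda-\gamma)+O((\lambda-\gamma)^2)$ and $\beta>0$.

Fix an integer $N>d$. Put $l=\lfloor x/(\beta(N+\frac12))\rfloor$, $n_-=Nl-1$ and $n_+=(N+1)l-1$.
By monotonicity of $M_n$,
\begin{align*}
\Pr(Z>x)&\ge\Pr(Z^{[k]}+M_{n_-}>x)-\sum_{n<n_-}\Pr(Y_n+M_{n_-}>x),\\
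\Pr(Z>x)&\le\Pr(Z^{[k]}+M_{n_+}>x)+\sum_{n>n_+}\Pr(Y_n+M_n>x).
\end{align*}
We have $\lim\beta n_-/x<1<\lim\beta n_+/x$. So both sums are $o(e^{-\gamma x})$, by \eqref{mom} and
Chernoff's bound with $\lambda$ slightly above $\gamma$ for the first sum and slightly below it for the second.
By \eqref{mom} again, $\E[e^{\gamma M_{n_\pm}};M_{n_\pm}>x/2]\to0$. The function $e^{\gamma y}\Pr(Z^{[k]}>y)$
is bounded and tends to $C_0$. Conditioning on $M_{n_\pm}$, we get
\begin{equation}\label{sand}
(C_0+o(1))\,\alpha_{n_-}\le e^{\gamma x}\Pr(Z>x)\le(C_0+o(1))\,\alpha_{n_+}.
\end{equation}

It remains to compare $\alpha_{n_+}$ with $\alpha_{n_-}$. Paths that have $l$ or more cells in some row outside
$B$ contribute at most $\const\cdot(n_++1)^d\max_{i\notin B}R_i(\gamma)^l=o(1)$ to $\alpha_{n_+}$.
Split the columns $-n_+,\dots,0$ into $N+1$ blocks of $l$ columns. Let $M^{(s)}$ be the analogue of $M_{n_+}$ for
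the array with block $s$ deleted; it is distributed as $M_{n_-}$.

A path changes row in fewer than $d$ blocks. If it has fewer than $l$ cells in each row outside $B$, it crosses
every other block within a single row of $B$, where $\xi=0$. Deleting such a block leaves a path with the same
sum. When the path is optimal, this means that $M^{(s)}\ge M_{n_+}$ for at least $N+1-d$ values of $s$. Hence
\[
\alpha_{n_+}\le\frac{N+1}{N+1-d}\,\alpha_{n_-}+o(1).
\]
Since $\alpha_{n_-}\le\alpha_{\lfloor x/\beta\rfloor}\le\alpha_{n_+}$ for large $x$, and $N$ is arbitrary, the
theorem follows from \eqref{sand}. \qed

\section{Appendix}

\subsection{Properties of a single queue and of the classes $\Lg$ and $\Sg$}

Properties \ref{WH}--\ref{SP} are known. Property \ref{closure} is a closure statement for geometric
sums, of the kind studied in \cite{Albin}. We prove it because we need the boundary case $R_i(\gamma)=1$.

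\begin{property}\label{WH}
(Wiener--Hopf factorisation; see \cite[Chapter VIII]{Asm}.) Fix a station $i$ and let $F$ be the distribution of
$\sigma^{(i)}-\tau$. For the random walk with this step distribution, let $F_+$ be the strict ascending ladder height
distribution, of mass $p<1$, and $F_-$ the weak descending one. Put $U_\pm=\sum_{n\ge0}F_\pm^{*n}$. The stationary
waiting time $W_i$ has distribution $(1-p)U_+$, and
\[
\sum_{n\ge0}F^{*n}=U_+*U_-,\qquad \ov F_+(x)=\ov{F*U_-}(x)\quad(x\ge0).
\]
Consequently,
\[
V_i:=G_i*\sum_{n\ge0}F^{*n}=H_i*D_i,\qquad D_i:=U_-/(1-p).
\]
Here $\widehat V_i=a_{ii}$, $D_i(\{0\})\ge1$, and $\widehat D_i(\lambda)<\infty$ for all $\lambda>0$. Also,
$1-R_i=(1-\widehat F_+)(1-\widehat F_-)$ on $(0,\gamma]$. So $\widehat F_+(\gamma)\le1$, and each of the relations
$\widehat F_+(\gamma)=1$ and $\psi_i(\gamma)=\infty$ is equivalent to $i\in B$. Finally, $\psi_i(\lambda)<\infty$ for
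$\lambda<\gamma_i$.
\end{property}

\begin{property}\label{LP}
Let $F\in\Lg$ be a distribution on $[0,\infty)$. Potter's bounds give, for each $\epsilon>0$,
\[
\ov F(x-y)\le\const\cdot\ov F(x)\,e^{\gamma y+\epsilon|y|}\qquad\text{for all $x\ge0$ and all $y$.}
\]
Hence, if $\widehat{F'}(\lambda)<\infty$ for a distribution $F'$ and some $\lambda>\gamma$, then
$\ov{F'}(x)=o(\ov F(x))$ and $\ov{F*F'}(x)\sim\widehat{F'}(\gamma)\ov F(x)$. The class $\Lg$ is closed under
convolution \cite{EG}.
\end{property}

\begin{property}\label{SP}
If $G\in\Lg$ is a distribution on $[0,\infty)$, then
$\liminf_{x\to\infty}\ov{G*G}(x)/\ov G(x)=2\widehat G(\gamma)$; see \cite[Theorem 2]{FK}.
If $G_i\in\Sg$ and $R_i(\gamma)<1$, then $\Pr(W_i>x)/\ov G_i(x)$ has a finite limit; see \cite{BD} and
\cite[Theorem 1]{FZ}. The class $\Sg$ is closed under asymptotic proportionality of tails.
\end{property}

\begin{property}\label{closure}
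If $G_i\in\Lg$, then $H_i\in\Lg$.
\end{property}

\begin{proof}
By Properties \ref{WH} and \ref{LP}, $\ov F_+(x)/\ov G_i(x)$ has a finite positive limit. In particular, $F_+$ is
non-arithmetic. The function $s(x)=\Pr(W_i>x)$ satisfies $s(x)=\E\ov F_+(x-W_i)$ for $x\ge0$. By the strong
Markov property, $s(x+y)\ge s(x)s(y)$ for $x,y\ge0$. So, by Helly's theorem, every sequence tending to infinity
has a subsequence $x_n$ such that $s(x_n-y)/s(x_n)\to f(y)$ for all $y$, where $f$ is finite and non-decreasing and
$f(0)=1$. We show that $f(y)=e^{\gamma y}$.

For fixed $t,y$ and large $n$,
\[
s(x_n-y)=\int s\bigl(x_n-\min(y+z,t)\bigr)F_+(dz)+\E\bigl[\ov F_+(x_n-y-W_i);\,W_i\le x_n-t\bigr].
\]
The ratio of the last term to its value at $y=0$ tends to $e^{\gamma y}$ as $t\to\infty$, uniformly in $n$.
Divide by $s(x_n)$, let $n\to\infty$ and then $t\to\infty$. For some $b\ge0$ we obtain
\[
f(y)=\int f(y+z)F_+(dz)+be^{\gamma y}.
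\]
Iteration gives $f(y)=b'e^{\gamma y}+f_0(y)$, where $f_0(y)$ is the decreasing limit of
$\int f(y+z)F_+^{*m}(dz)$ as $m\to\infty$. The function $f_0$ is non-negative and non-decreasing, and
$f_0(y)=\int f_0(y+z)F_+(dz)$.

By the Lau--Rao theorem \cite{LR}, a non-negative locally integrable solution of this equation, with non-arithmetic
$F_+$, either vanishes a.e.\ or is a.e.\ a multiple of $e^{\lambda y}$, where $\widehat F_+(\lambda)=1$. Here
$\widehat F_+<1$ to the left of $\gamma$ and $\widehat F_+=\infty$ to the right, so only $\lambda=\gamma$ is possible.
By monotonicity, $f(y)=e^{\gamma y}$ everywhere. Thus the distribution of $W_i$ is in $\Lg$, and so is its convolution
$H_i$ with $G_i$.
\end{proof}

\subsection{Two counterexamples}\label{examples}

{\bf Theorem \ref{th1} fails without \eqref{N}.} Let $d=3$, let the arrivals be Poisson, let
$\sigma^{(1)}=\sigma^{(3)}=c$, and let $\sigma^{(2)}$ be exponential with mean less than $c$. Let $\theta>0$ solve
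$\E e^{\theta(\sigma^{(2)}-c)}=1$. Choose the arrival rate so that $\gamma_1<\theta$. Then
$\gamma=\gamma_1=\gamma_3<\gamma_2$, and Theorem \ref{th4} applies with
\[
M_n=2c+\max_{-n\le u\le v\le0}\ \sum_{j=u}^v(\sigma_j^{(2)}-c).
\]
By Iglehart's theorem on the largest waiting time in a single queue \cite{Ig}, $M_n-\theta^{-1}\ln n$ converges in
distribution to a Gumbel law. Lundberg's inequality gives $\Pr(M_n>2c+y)\le(n+1)e^{-\theta y}$, so the variables
$n^{-\gamma/\theta}e^{\gamma M_n}$ are uniformly integrable. Therefore
\[
\Pr(Z>x)\sim\const\cdot x^{\gamma/\theta}e^{-\gamma x},\qquad 0<\gamma/\theta<1,
\]
and $\E e^{\lambda Z}\sim\const\cdot(\gamma-\lambda)^{-1-\gamma/\theta}$ as $\lambda\uparrow\gamma$. On the other hand, the
$\psi_i$ are meromorphic near $\gamma$ by the Pollaczek--Khinchine formula. A representation
\eqref{gap}--\eqref{exact} would make $\E e^{\lambda Z}$ meromorphic there as well. So no such representation exists.

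{\bf Theorem \ref{th2} fails without \eqref{L}.} Let $d=2$, $\sigma^{(1)}=1$ and $\sigma^{(2)}=1/2$, and let $\tau$
take the values $0$ and $4$ with equal probabilities. Then $B=\{1\}$, $\gamma_2>\gamma$, and the right-hand side of
\eqref{asym} is a multiple of $\ov H(x)$. Nobody waits at station 2, so $Z-1/2$ is an integer, and
$\Pr(Z>n-1/4)=\Pr(Z>n)$ for integer $n$.

However, $W_1$ is geometric, with $\Pr(W_1\ge n)=e^{-\gamma n}$, and $\Pr(Z_2=1)>0$. Hence
$\ov H(n)=O(e^{-\gamma n})$, while $H(\{n\})$ is at least a positive multiple of $e^{-\gamma n}$. So
$\ov H(n-1/4)/\ov H(n)$ stays away from $1$, and \eqref{asym} is false. The identity \eqref{exact} holds in
this example, since \eqref{N} is satisfied.

\end{document}
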